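\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ep}{\epsilon}
\newcommand{\sm}{\setminus}

\title{The asymptotic Ramsey number of even wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_{2n}$ be the wheel with $2n$ spokes. DeBiasio and Wimbish, and independently Zhang and Chen, showed that its Ramsey number lies between $5n-1$ and $8n+664$, and the former authors conjectured an upper bound of $(6+o(1))n$. We prove that $R(W_{2n})=(5+o(1))n$. This also determines asymptotically the Ramsey number of a fan versus an even wheel of the same order, and the Ramsey number of a vertex joined to a path.
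\end{abstract}

\section{Introduction}

\subsection{Ramsey}

For graphs $H_1$ and $H_2$, let $R(H_1,H_2)$ be the least $N$ for which every red/blue coloring of the edges of $K_N$ has a red $H_1$ or a blue $H_2$, and let $R(H)=R(H,H)$. Joining a new vertex to $C_k$ gives the \emph{wheel} $W_k$, and joining a new vertex to a matching with $k$ edges gives the \emph{fan} $F_k$.

Mao, Wang, Magnant, and Schiermeyer \cite{MWMS} gave the bounds $4n+1\le R(W_{2n})\le 12n-2$. DeBiasio and Wimbish \cite{DW} and Zhang and Chen \cite{ZC} independently improved these to
\[
5n-\tfrac{1+(-1)^n}{2}\le R(W_{2n})\le 8n+664
\]
(see also \cite{LKM}). The lower bound goes back to a coloring of Li and Schiermeyer \cite{LiSc}. The upper bound comes from $R(W_{2n})\le 2R(C_{2n},W_{2n})$, and since $R(C_{2n},W_{2n})\ge 4n-1$, that route cannot improve the constant $8$. It was conjectured in \cite{DW} that $R(W_{2n})\le(6+o(1))n$. We show that the lower bound is in fact asymptotically correct.

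\begin{theorem}\label{thm:main}
For every $\eta>0$ there exists $n_0$ such that for all $n\ge n_0$,
\[
5n-1\le R(W_{2n})\le(5+\eta)n.
\]
\end{theorem}

The proof gives no explicit $n_0$, and it does not determine the exact value of $R(W_{2n})$.

\subsubsection{Fans, paths, and wheels}

The corresponding problem for fans was settled only recently. After work of Chen, Yu, and Zhao \cite{CYZ}, Dvo\v{r}\'ak and Metrebian \cite{DM}, and DeBiasio and Wimbish \cite{DWfan}, Mi and Wang \cite{MW} proved that $R(F_n)=(3+\sqrt3+o(1))n$. Determining $R(F_n,W_{2n})$ asymptotically was posed as a problem in \cite{DW}, where it is placed between $5n-1$ and $6n$. For the \emph{kipas} $K_1+P_k$, a vertex joined to a path on $k$ vertices, Zhang and Chen \cite{ZC} obtained $\frac52k-O(1)\le R(K_1+P_k)\le 4k-2$. Theorem \ref{thm:main} and Example \ref{ex:low} close both gaps asymptotically.

\begin{corollary}
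If $K_{1,2n}\subseteq H_1\subseteq W_{2n}$ and $K_1+P_{2n}\subseteq H_2\subseteq W_{2n}$, then $R(H_1,H_2)=(5+o(1))n$. In particular, $R(F_n,W_{2n})=(5+o(1))n$ and $R(K_1+P_k)=(\frac52+o(1))k$.
\end{corollary}

\subsection{Notation}

We write $N_R(v)$ and $N_B(v)$ for the red and blue neighborhoods of $v$, and we set $d_R(v)=|N_R(v)|$ and $d_R(v,X)=|N_R(v)\cap X|$, and likewise for blue. Every definition and statement is also used with the colors exchanged. We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$.

\subsection{Overview}

Section \ref{sec:low} recalls the lower bound. In Section \ref{sec:struct} we pass to a limit of wheel-free colorings and describe its monochromatic neighborhoods. Section \ref{sec:spine} studies the large cliques which arise in them, and Section \ref{sec:up} completes the proof. Section \ref{sec:conc} lists some open questions.

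As in \cite{DW}, we use the regularity lemma and fractional matchings to describe graphs with no $C_{2n}$. Comparing the matching structure of the two neighborhoods of one vertex is the main idea of \cite{DWfan}, and counting over the vertices of a large clique is central to \cite{CYZ,DM}. Our Lemmas \ref{lem:book} and \ref{lem:cross} have close counterparts for fans in \cite{DWfan} and in \cite[Lemmas 2.3 and 2.7]{MW}.

The new difficulty for wheels is that a neighborhood may contain a large matching, provided that the matching is spread over several components. We handle this with two observations. The red neighborhood of one vertex and the blue neighborhood of another intersect in a set which is connected in one of the colors. Also, almost every vertex has a connected neighborhood in some color. Together these let us move from one connected neighborhood to another while decreasing the size of its Gallai--Edmonds barrier, so that a nearly minimal barrier leads to a contradiction.

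\section{Lower bound}\label{sec:low}

The following form of the coloring from \cite{LiSc} appears in \cite{ZC}.

\begin{example}\label{ex:low}
For all $n\ge2$ we have $R(K_{1,2n},K_1+P_{2n})\ge 5n-1$.
\end{example}

\begin{proof}
Take disjoint sets $X_1,X_2,X_3,Y$ of sizes $n,n-1,n-1,2n$. Color blue the edges inside each $X_i$ and the edges between $Y$ and the $X_i$, and color all other edges red. Every red degree is at most $2n-1$. In blue, the neighborhood of a vertex of $Y$ has components of order at most $n$, and the neighborhood of any other vertex becomes independent after deleting at most $n-1$ vertices. Neither contains $P_{2n}$.
\end{proof}

\section{Neighborhoods in wheel-free colorings}\label{sec:struct}

\subsection{The limit coloring}

We need two known results, both used in this way in \cite[Section 3.2.3]{DW}. A \emph{fractional matching} is a collection of vertex-disjoint edges and odd cycles.

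\begin{lemma}[{\L}uczak \cite{Luc}; see \cite{Letz,DW}]\label{lem:luc}
Let $1/N\ll\ep'\ll d\ll\gamma$. Apply the regularity lemma with parameter $\ep'$ to a graph $H$ on $N$ vertices, obtaining clusters of size $m$, and let $\Gamma$ be the reduced graph of regular pairs of density at least $d$. If a component of $\Gamma$ has a fractional matching covering $p$ clusters, then $C_{2\ell}\subseteq H$ whenever $4\le2\ell\le pm-\gamma N$.
\end{lemma}

\begin{theorem}[Pulleyblank \cite{Pull}]\label{thm:pull}
If a largest fractional matching of a graph covers $p$ vertices, then the vertex set has a partition $(A,C,D)$ with $2|A|+|C|=p$ such that no edge joins $D$ to $C\cup D$.
\end{theorem}

\begin{lemma}\label{lem:finite}
Let $1/n\ll\gamma$ and let $H$ be a $C_{2n}$-free graph on at most $6n$ vertices. After deleting at most $\gamma n^2$ edges, $V(H)$ can be partitioned into at most six sets with no edges between them, each of which either has size at most $(2+\gamma)n$, or has a partition $(A,C,D)$ with $2|A|+|C|=\lfloor(2+\gamma)n\rfloor$ and no edge from $D$ to $C\cup D$.
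\end{lemma}

\begin{proof}
We may assume $|V(H)|>2n$. Apply the regularity lemma and delete the edges not lying in a dense regular pair. Partition $V(H)$ according to the components of the reduced graph, with the exceptional set as one more class. By Lemma \ref{lem:luc} and Theorem \ref{thm:pull}, each class has a partition $(A,C,D)$ with $2|A|+|C|\le(2+\gamma)n$ and no edge from $D$ to $C\cup D$. In classes of size more than $(2+\gamma)n$, move vertices from $D$ to $C$ to obtain the required equality. Finally, merge classes of size at most $n$ in pairs until at most one remains.
\end{proof}

Suppose from now on that the upper bound in Theorem \ref{thm:main} fails for some $0<\eta<1$, and set $\ep=\eta/10$. Then for infinitely many $n$ there is a coloring on $\lfloor(5+\eta)n\rfloor$ vertices with no monochromatic $W_{2n}$. In each of them, apply Lemma \ref{lem:finite} to the red graph on every red neighborhood and the blue graph on every blue neighborhood, with $\gamma\to0$ slowly.

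Let $\Omega$ be the ultraproduct of these colorings along a non-principal ultrafilter. Let $|\cdot|$ be the Loeb measure obtained from counting measure divided by $n$, so that
\[
|\Omega|=5+\eta .
\]
We use only the standard facts that this measure is atomless, that ultraproducts of sets of $k$-tuples are measurable in $\Omega^k$, and that Fubini's theorem holds on $\Omega^k$; see \cite{ES}.

Null sets are ignored throughout. Thus $X$ \emph{meets} $Y$ if $|X\cap Y|>0$, and \emph{misses} $Y$ otherwise. Assertions about the vertices of a set are made for almost all of them, and a vertex chosen from a set of positive measure is chosen outside the relevant null sets. We say that $X$ is \emph{red to} $Y$ if almost all pairs in $X\times Y$ are red. A \emph{red clique} is a set which is red to itself.

We call $N_R(v)$ the \emph{red link} of $v$. By Lemma \ref{lem:finite}, every red link is partitioned, measurably in $v$, into finitely many \emph{pieces} of positive measure with the following properties.
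\begin{itemize}
\item Distinct pieces are blue to each other.
\item Each piece $K$ has a partition $(A,C,D)$, its \emph{cover}, such that $2|A|+|C|\le2$ and $D$ is blue to $C\cup D$.
\item If $|K|>2$, we call $K$ \emph{large}. In this case $2|A|+|C|=2$, so $|D|=|A|+|K|-2$.
\end{itemize}
For a piece which is not large we take $C=K$, and we regard a link of measure at most $2$ as a single piece. A link is \emph{solid} if it consists of a single large piece.

Any subset of a piece with measure more than $2$ also has a cover with $2|A|+|C|=2$: restrict the cover and move part of $D$ to $C$. We constantly use that a subset of a red link which is red to a non-null subset of $D$ lies in $A$. In particular, red cliques miss $D$.

\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}
\item If $X$ and $Y$ are non-null subsets of a red link and $X$ is red to $Y$, then $X\cup Y$ lies in one piece. If they are also disjoint, then $\min\{|X|,|Y|\}\le1$.
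\item For all $u,v$, the set $N_R(u)\cap N_B(v)$ lies in one piece of $N_R(u)$ or in one piece of $N_B(v)$.
\item The red link of almost every vertex of a red clique is a single piece.
\item Almost every vertex has a link which is a single piece.
\end{enumerate}
\end{observation}

\begin{proof}
(i) The first assertion is clear. If one of $X,Y$ meets $D$, then the other lies in $A$. Otherwise $|X|+|Y|\le|A|+|C|\le2$.

(ii) If the set meets two pieces of $N_B(v)$, then it splits into two non-null sets which are red to each other, and (i) applies.

(iii) Let $S$ be the clique and let $Z$ be the set of vertices with $d_R(\cdot,S)=0$. By Fubini's theorem, $N_R(p)$ misses $Z$ for almost every $p\in S$. Now $S$ lies in one piece of $N_R(p)$, and any other piece would be contained in $Z$.

(iv) Suppose not. For each $v$ in a set of positive measure, split $N_R(v)=X^1_v\cup X^2_v$ and $N_B(v)=X^3_v\cup X^4_v$ into non-null unions of pieces. By Cauchy--Schwarz on $\Omega^4$, for a set of pairs $(v,v')$ of positive measure we have $\prod_i|X^i_v\cap X^i_{v'}|>0$. Choose such a pair, say with $v'\in X^1_v$. Then $v'$ is blue to $X^2_v$ and red to $X^2_{v'}$, a contradiction.
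\end{proof}

\subsection{Books}

A \emph{red $(a,b)$-book} is a triple $(S,E,C)$ of disjoint sets such that, with $M=S\cup E\cup C$, the set $S$ is red to $M$, the set $E$ is red to $C$, and
\[
|C|=2-2a,\qquad |S|+|E|=a+b,\qquad |S|>a\ge0.
\]
We call $S$ the \emph{spine} and $b$ the \emph{excess}. Note that $a\le1$, $b>0$ and $|M|=2+b-a$. Books arise in two ways.
\begin{itemize}
\item Suppose $N_B(v)$ has a large piece $K$ with cover $(A,C,D)$. Then $(D,N_B(v)\sm K,C)$ is a red $(|A|,d_B(v)-2)$-book, which we call the \emph{book of the link}.
\item Suppose $S\subseteq M$, the set $S$ is red to $M$, and $|M|\le2<|S|+|M|$. Then $(S,\emptyset,M\sm S)$ is a book with $2+2b=|S|+|M|$ and $a\ge b$. We denote it by $(S,M)$.
\end{itemize}

For $p$ in the spine of a red book, $N_R(p)$ is a single piece, and we write $(A_p,C_p,D_p)$ for its cover. Call $p$ \emph{active} if this piece is large. Call $p$ \emph{inner} if $D_p$ meets $M$, and \emph{outer} otherwise.

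\begin{lemma}\label{lem:book}
Let $(S,E,C)$ be a red $(a,b)$-book and let $p\in S$.
\begin{enumerate}
\item If $p$ is inner, then $S\cup E\subseteq A_p$. Moreover, the set $S_1=D_p\cap M$ is blue to $M_1=M\sm A_p\subseteq C$, and with $\zeta=|A_p\sm M|$ we have
\[
|S_1|\ge2b+2\zeta\qquad\text{and}\qquad 2|M_1|\ge|S_1|+|M_1|\ge2+2(b-a+\zeta).
\]
\item If $p$ is outer, then $|A_p|+|N_R(p)\sm(M\cup D_p)|\le a-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $D_p$ misses $S$. It also misses $E$, since otherwise $S\cup C\subseteq A_p$, whereas $|S\cup C|>1$. So $D_p$ meets $C$, and $S\cup E\subseteq A_p$. Since $|C_p|\le2-2|A_p\cap M|-2\zeta$, we have $|S_1|\ge|M|-2+|A_p\cap M|+2\zeta$, which gives the stated bounds.

(ii) This follows from $M\subseteq A_p\cup C_p$ and $|A_p|+|C_p|\le2-|A_p|$.
\end{proof}

So inner vertices require $a+b\le1$, and outer vertices require $a\ge b$. In either case $b\le1$, and therefore
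\begin{equation}\label{eq:3}
\text{a link with a large piece has measure at most $3$.}
\end{equation}
Also, if $|S|>1$, then all vertices of $S$ are outer and $|M|\le2$. Define the \emph{capacity} of $p\in S$ by
\[
c(p)=\begin{cases}1-a-b,& p\text{ inner},\\ a-b-|A_p|,& p\text{ outer},\end{cases}
\]
and note that $c(p)\le1-b$. The next lemma shows that capacities bound the degrees between opposing spines.

\begin{lemma}\label{lem:cross}
Let $(S,E,C)$ be a red $(a,b)$-book and let $(T,E',C')$ be a blue $(a',r)$-book, on disjoint sets $M$ and $M'$. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $b+r>1$.
\item $|S|>1$, $E'=\emptyset$, $a-b<2r$, and $c(y)<|S|-(a-b)$ for all $y\in T$.
\end{enumerate}
Then $d_R(p,T)\le c(p)$ for $p\in S$, and $d_B(y,S)\le c(y)$ for $y\in T$. If $p$ is inner then $N_R(p)\cap T\subseteq A_p$, and if $y$ is inner then $N_B(y)\cap S\subseteq A_y$.
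\end{lemma}

\begin{proof}
Under either hypothesis we have $a-b<2r$ and
\begin{equation}\label{eq:cap}
c(y)<|S|-(a-b),\qquad c(p)<|T|-(a'-r).
\end{equation}
Indeed, under (a) we have $c(y)\le1-r<b<|S|-(a-b)$, and symmetrically for $c(p)$. Under (b) we have $|T|-(a'-r)=2r$.

Let $y$ be inner, and suppose $p\in(S\cap N_B(y))\sm A_y$. Then $p$ is red to the red clique $D_y\cap M'$, which has measure at least $2r$ and misses $M\cup D_p$. If $p$ is outer, this gives $2r\le a-b$. If $p$ is inner, then (a) holds and $1\ge|A_p|+|C_p|/2\ge a+b+r$. Both are impossible, so $N_B(y)\cap S\subseteq A_y$. The same argument applies to inner $p$, which occur only under (a). Together with Lemma \ref{lem:book}, this shows that
\begin{equation}\label{eq:cap2}
d_R(p,T\sm D_p)\le c(p)\qquad\text{and}\qquad d_B(y,S\sm D_y)\le c(y).
\end{equation}

Call $p$ \emph{tied} if $D_p$ meets $T$, and call $y$ \emph{tied} if $D_y$ meets $S$. Tied vertices are outer, and it remains to show that they form a null set.

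Let $p$ be tied and let $y\in T\cap D_p$. Then $y$ is blue to $S\sm A_p$, which has measure more than $c(y)$ by \eqref{eq:cap}. By \eqref{eq:cap2}, $D_y$ meets $S\sm A_p$. Hence $y$ is tied and $D_p\subseteq A_y$. Symmetrically, if $y$ is tied and $p\in S\cap D_y$, then $p$ is tied and $D_y\subseteq A_p$. In the latter situation we also have
\[
|D_p|-|A_p|=d_R(p)-2\ge|M|+|M'\sm A_y|-2\ge2r-(a-b)>0.
\]
Alternating these two steps increases $|A_y|$ by a fixed positive amount in each round, which is impossible.
\end{proof}

Given spines $S$ and $T$ as in Lemma \ref{lem:cross}, we write $\beta(y)=d_B(y,S)$ for $y\in T$ and $\rho(p)=d_R(p,T)$ for $p\in S$. Let $\beta^*$ and $\rho^*$ be their essential suprema. Since $|S||T|\le\beta^*|T|+\rho^*|S|$, we have
\begin{equation}\label{eq:avg}
\beta^*+\rho^*\ge\min\{|S|,|T|\}.
\end{equation}

\section{Books with large spines}\label{sec:spine}

In this section we prove two facts about links whose books have spines of measure more than $1$.

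\begin{lemma}\label{lem:active}
If the book of a link has a spine $S$ with $|S|>1$, then almost every vertex of $S$ is active.
\end{lemma}

\begin{proof}
Say the link is $N_B(q)$, with red $(a,b)$-book $(S,E,C)$. Then $d_R(q)=2+r$, where $r=1+\eta-b>a-b$.

Suppose $p\in S$ is not active. Then $|N_R(p)\sm M|\le a-b$, so $W=N_B(p)\cap N_R(q)$ has measure more than $2$. Since $d_B(p)>3$, the link $N_B(p)$ has no large piece by \eqref{eq:3}. So by Observation \ref{obs:basic}(ii), $W$ lies in a large piece of $N_R(q)$. Let $(T,E',C')$ be the blue $(a',r)$-book of $N_R(q)$, on the set $M'$. Then $E'\subseteq N_R(p)$, and so
\begin{equation}\label{eq:few}
d_R(p,T\cup C')\le a-b-|E'|<r-|E'|\le|T|.
\end{equation}

By Lemma \ref{lem:cross}(a), we have $\rho^*\le a-b$ and $\beta^*\le1-r<b$, so $\beta^*+\rho^*<|S|$. By \eqref{eq:avg}, some $y\in T$ has $\beta(y)>|T|-r=a'-|E'|$. As $|T|-r>a'-r$, this vertex is inner. By Lemmas \ref{lem:book}(i) and \ref{lem:cross}, there are sets $S_1\subseteq M_1\subseteq C'$ such that $S_1$ is red to $M_1$, $|S_1|\ge2r$, and
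\[
|M_1|\ge1+r-a'+\beta(y)>1+r-|E'|.
\]
By \eqref{eq:few}, $N_B(p)$ meets both $T$ and $S_1$, and $X=M_1\cap N_B(p)$ has measure more than $1$. Since $X$ is blue to $T\cap N_B(p)$, it lies in one piece of $N_B(p)$. The union $Y$ of the other pieces has measure more than $1$ and is red to $X$. Now a vertex of $S_1\cap N_B(p)$ is red to both $X$ and $Y$, contradicting Observation \ref{obs:basic}(i).
\end{proof}

The second fact is the main step of the proof. It deals with colorings which resemble Example \ref{ex:low}.

\begin{proposition}\label{prop:spine}
If the book of a link has spine $S$ and vertex set $M$, and $|S|>1$, then $|S|+|M|\le3$. In particular, a solid link whose spine has measure more than $1$ has measure at most $5/2$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, because $|S|+|M|=2+2b$ for a solid link of measure $2+b$.

Suppose the first assertion fails. Among the links whose books have $|S|>1$, choose one for which $|S|+|M|$ exceeds $3$ and is within $\ep$ of its supremum. Say the book is red. From now on we regard $(S,M)$ as an $(a,b)$-book with $E=\emptyset$, so $\frac12<b\le a\le1$. Set
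\[
s=|S|=a+b,\qquad \theta=s-1,\qquad \sigma=2-|M|=a-b,\qquad O=\Omega\sm M.
\]
Then $\sigma<\theta$, $\sigma<\frac12$ and $|O|=3+\sigma+\eta$.

For $p\in S$, let $E_p=(N_R(p)\cap O)\sm D_p$. Let $\lambda$ be the essential infimum of $|A_p|$ over $S$, and let $\tau=\sigma-\lambda$. By Lemmas \ref{lem:book} and \ref{lem:active}, we have $D_p\subseteq O$ and
\[
|A_p|+|E_p|\le\sigma,\qquad |E_p|\le\tau,\qquad |A_p|<|D_p|\le1.
\]
For the last inequality, note that $|D_p|>1$ would force $|N_R(p)\sm A_p|\le2$, although this set contains $D_p\cup(M\sm A_p)$.

Call $Z\subseteq O$ \emph{tame} if it misses $D_p$ for almost every $p\in S$. Then $d_R(p,Z)\le\tau$ for $p\in S$. Red cliques in $O$ are tame. So is the set of $z\in O$ with $d_R(z,S)>\sigma$, because $D_p$ is blue to $S\sm A_p$. In particular
\[
O^*=\{z\in O: d_B(z,S)\le1\}
\]
is tame, and counting the red pairs between $S$ and $O^*$ gives
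\begin{equation}\label{eq:Ostar}
\theta|O^*|\le s\tau.
\end{equation}
We will contradict \eqref{eq:Ostar}. The first two claims give conditions which force a vertex into $O^*$.

\begin{claim}\label{clm:deg}
Let $z\in O$, let $L=N_B(z)\cap O$, and let $S_0\subseteq N_B(z)\cap S$. If $|S_0|>1$ and $|L|>1+\tau$, then for a set of $p\in S_0$ of positive measure, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $|L\sm D_p|\le1+\sigma-|S_0|$.
\item $N_B(z)$ has several pieces, $|L\sm D_p|\le2\tau$, and $|L|\le1+\tau+\frac12(1+\sigma-|S_0|)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
If $D_p$ meets $L$ for some $p\in S_0$, then $S_0\sm A_p$ lies in one piece of $N_B(z)$. Otherwise each $p\in S_0$ is blue to more than half of $L$, and all of $S_0$ lies in one piece. Either way, some piece $K$ has $|S_0\cap K|>1-\sigma>\sigma$. So $L\sm K$ is tame and $|L\sm K|\le\tau$.

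Let $(A,C,D)$ be the cover of $K$, and put $S_1=S_0\sm(A\cup C)$ and $F=L\sm(A\cup C)$. Both sets are red to $C$, and $F$ is tame because $D$ is a red clique. From $2|A|+|C|\le2$ we get
\begin{equation}\label{eq:count}
|S_0|+|L|+|A|\le2+|S_1|+|F|.
\end{equation}

First suppose that $S_0$ meets $D$, and take $p\in S_0\cap D$. Then $p$ is red to $L\sm A$, which has measure more than $\tau$. So $D_p$ meets $L\cap C$, and therefore $S_1\subseteq A_p$. As $F\subseteq E_p$, we have $|S_1|+|F|\le\sigma$. Now \eqref{eq:count} gives
\[
|L\sm D_p|\le|A|+\tau\le2+\sigma+\tau-|S_0|-|L|,
\]
which implies (a).

Next suppose that $S_0$ misses $D$, so $S_1=S_0\sm K$. Note that $|F|\le\tau$ if $S_0$ meets $C$. If $S_1$ were null, then $S_0$ would meet $C$, and \eqref{eq:count} would give $|L|<1+\tau$. So we may take $p\in S_1$. This vertex is red to $L\cap K$, which has measure more than $1$. Hence $D_p$ meets $L\cap K$, so $S_1\subseteq A_p$. Also
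\begin{equation}\label{eq:LD}
|L\sm D_p|\le|E_p|+\tau\le2\tau.
\end{equation}
Suppose $S_0$ misses $C$. Then $|S_0\cap A|>1-|A_p|$, so the blue clique $D_p\cap L\cap K\subseteq(A\cup C)\sm S_0$ has measure at most $2|A_p|$. This gives $|L|\le2|A_p|+|E_p|+\tau<1+\tau$, a contradiction. So $S_0$ meets $C$, and \eqref{eq:count} gives $|L|\le2+|A_p|+\tau-|S_0|$. On the other hand, \eqref{eq:LD} gives $|L|\le1+|E_p|+\tau$. Averaging these two bounds proves (b).
\end{proofclaim}

\begin{claim}\label{clm:force}
\leavevmode
\begin{enumerate}
\item The set of $z\in O$ with $d_B(z,O)>1+\tau$ is tame.
\item If $z\in O\sm O^*$, then $d_B(z,O)\le1+\sigma+\frac12d_R(z,S)$.
\item Suppose $z\in O$ is blue to a set $Z'\subseteq O$ with $|Z'|>1+\tau$, and let $Z\subseteq Z'$ be tame. If $|Z|+|Z'|\ge2+2\tau$, then $z\in O^*$. When $N_B(z)$ is a single piece, it suffices that $|Z|\ge\sigma$ or $|Z|+|Z'|\ge2$.
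\end{enumerate}
\end{claim}

\begin{proofclaim}
(i) Suppose $z\in D_{p'}$ has $d_B(z,O)>1+\tau$, where $p'\in S$. The link $N_B(z)$ is a single piece, so Claim \ref{clm:deg}(a) holds with $S_0=S\sm A_{p'}$. The resulting $p$ is blue to $D_{p'}$, so $D_{p'}\subseteq L\sm D_p$. Hence $|D_{p'}|\le\sigma-\theta+|A_{p'}|<|A_{p'}|$, a contradiction.

For (ii) and (iii), suppose $z\notin O^*$ and $d_B(z,O)>1+\tau$, and apply Claim \ref{clm:deg} with $S_0=N_B(z)\cap S$. Since $|D_p|\le1$ and $1+\sigma<s$, we obtain (ii). In (iii) we have $|Z|\le|L\sm D_p|$ and $|Z'|\le1+|L\sm D_p|$. So (a) gives $|Z|<\sigma$ and $|Z|+|Z'|<2$, while (b) gives $|Z|+|Z'|\le1+4\tau<2+2\tau$.
\end{proofclaim}

Choose $p_0\in S$ with $|A_{p_0}|<\lambda+\ep$, choose $z\in D_{p_0}$, and set
\[
W=N_R(z)\cap N_B(p_0)\subseteq O,\qquad h=|W|-2.
\]

\begin{claim}\label{clm:h}
We have $h>1-b-\lambda\ge\tau$ and $3h>\sigma$.
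\end{claim}

\begin{proofclaim}
We first show that $b_z:=d_B(z)-2\le b+\ep$. Suppose not. The link $N_B(z)$ is solid, so by the choice of $(S,M)$ its spine satisfies $|D_z|=|A_z|+b_z\le1$. Thus $|A_z|<b_z$, so every $u\in D_z$ is inner, with $D_z\subseteq A_u$ and $|D_u|\ge2b_z>1$. In particular $D_z$ misses $S$.

As $z$ is blue to $S\sm A_{p_0}$, which has measure more than $1$, the set $S$ meets $C_z$. A vertex of $S\cap C_z$ is red to the red clique $D_z$, and $|D_z|>\frac12>\tau$. So $D_z$ meets $M$.

Take $u\in D_z\cap M$. Since $|D_u|>1$, we have $|N_R(u)\sm A_u|\le2$. But this set contains the disjoint sets $D_u$ and $S\sm A_u$, and
\[
|D_u|=|A_u|+d_R(u)-2\ge|A_u|+b_z-|A_z|,\qquad |S\sm A_u|\ge s-|A_u|+|D_z|.
\]
These add up to at least $s+2b_z>2$, a contradiction.

Since $N_R(z)\sm W\subseteq A_{p_0}$, we now get $h\ge1+\eta-b-\lambda-2\ep$, which gives the first assertion. By Claim \ref{clm:force}(i) we have $d_R(z,O)>2+\sigma-\tau$, and $(N_R(z)\cap O)\sm W\subseteq E_{p_0}$. So $h>\sigma-2\tau>\sigma-2h$.
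\end{proofclaim}

The set $W$ lies in both a red link and a blue link. We use this to find part of $O^*$ together with a second red book.

\begin{claim}\label{clm:second}
There are disjoint sets $U\subseteq O^*$ and $C'\subseteq O$, with $U$ blue to $C'$, and there is a red book on a set $M_2\subseteq O\sm U$, with spine $S_2$, such that
\[
|S_2|\ge2h,\qquad |S_2|+|M_2|\ge2+2h,\qquad |M_2\sm C'|\le|U|-h.
\]
\end{claim}

\begin{proofclaim}
Let $X$ be the largest intersection of $W$ with a piece of $N_R(z)$, and let $Y=W\sm X$. If $|X|>2$, let $(A',C',T)$ be a cover of $X$ with $2|A'|+|C'|=2$. Otherwise let $C'=X$ and $A'=T=\emptyset$. Put $a'=|A'|$ and $U=T\cup Y$. Then $U$ is blue to $C'$ and $|U|\ge a'+h$.

The vertices of $T$ are blue to $M'=C'\cup U$, which has measure $2+h-a'>1+\tau$. So $T$ is tame by Claim \ref{clm:force}(i), and $T\subseteq O^*$ by Claim \ref{clm:force}(iii) with $(Z,Z')=(T,M')$.

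If $Y$ is non-null, then $W$ lies in one piece of $N_B(p_0)$. Let $(A_2,C_2,S_2)$ be a cover of $W$ there with $2|A_2|+|C_2|=2$, and let $M_2=C_2\cup S_2$. This gives a red book with $|S_2|=|A_2|+h$ and $|M_2|=2+h-|A_2|>|W|/2$. Since $M_2$ lies in one piece of $N_R(z)$, we have $M_2\subseteq X$. So $Y$ is blue to $M_2$, and hence $Y\subseteq A_2$. Claim \ref{clm:force}(iii) with $(Z,Z')=(S_2,M_2)$ gives $Y\subseteq O^*$. Thus $U\subseteq O^*$ in all cases.

\textbf{Case 1} ($Y$ is non-null and $S_2$ meets $C'$). Then $U\subseteq A_2$. So $M_2$ misses $U$, $|S_2|\ge|U|+h\ge2h$, and $M_2\sm C'\subseteq A'$, as required.

\textbf{Case 2} ($Y$ is null or $S_2\subseteq A'$). Here $|X|>2$, and $(T,Y,C')$ is a blue $(a',h)$-book. If $Y$ is null, then $|T|=a'+h$. Otherwise $a'\ge|S_2|\ge|Y|+h$, so $|T|=a'+h-|Y|\ge2h$.

By \eqref{eq:Ostar} we have $|T|<s$. As $T$ is tame, some $y\in T$ satisfies
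\[
\beta:=d_B(y,S)\ge s\Bigl(1-\frac{\tau}{|T|}\Bigr)>|T|-h>a'-h.
\]
If $y$ were outer, then $D_y$ would meet $S$ by Lemma \ref{lem:book}(ii). A vertex of $S\cap D_y$ would then be red to the tame set $T\sm A_y$, which has measure more than $h>\tau$. So $y$ is inner.

No vertex of $S$ is red to the red clique $D_y\cap M'$, since its measure is at least $2h$. Hence $N_B(y)\cap S\subseteq A_y$, and so $a'+\beta<1$. If $Y$ is null, then $\beta>|T|-h=a'$. Otherwise $\beta\ge s/2>\frac12$, and again $\beta>a'$. Now Lemma \ref{lem:book}(i) shows that we may take $(S_2,M_2)$ to be $(D_y\cap M',\,M'\sm A_y)$, which lies in $C'$.
\end{proofclaim}

\begin{claim}\label{clm:3h}
$|O^*|\ge3h$.
\end{claim}

\begin{proofclaim}
Let $S_3=(S_2\cap C')\sm O^*$. Take $w\in S_3$, let $Z_w=D_w\cap O$, and let $\rho=d_R(w,S)$. By Claim \ref{clm:force}(ii), $d_R(w,O)>2-\rho/2$. The red clique $N_R(w)\cap S$ lies in $A_w\cup C_w$, so $|A_w\cap O|\le1-\rho/2$. It follows that
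\begin{equation}\label{eq:w}
d_R(w,O\sm A_w)>1\qquad\text{and}\qquad|Z_w|\ge d_R(w,O)+\rho-(2-|A_w|)>|A_w|.
\end{equation}

First suppose that some $w\in S_3$ is inner for the second book. Then $|D_w\cap M_2|\ge2h$, so $Q=D_w\cap M_2\cap C'$ satisfies $|Q|+|U|\ge3h$. Each $u\in Q$ is blue to $U$ and to $(N_R(w)\cap O)\sm A_w$. These sets are disjoint because $w$ is blue to $U$, so $d_B(u,O)>1+\tau$ by \eqref{eq:w}. Thus $Q\cup U$ is tame, and it has measure more than $\sigma$. Claim \ref{clm:force}(iii) with $Z=Q\cup U$ gives $Q\subseteq O^*$, and we are done.

So suppose that all $w\in S_3$ are outer. The vertices of $Z_w$ are blue to $Z'=Z_w\cup(M_2\sm A_w)$, and $|Z'|>|M_2|\ge1+h$ by \eqref{eq:w}. Hence $Z=Z_w\cup(S_2\sm A_w)$ is tame, and $|Z|+|Z'|>|S_2|+|M_2|>2$. Claim \ref{clm:force}(iii) gives $Z_w\subseteq O^*$.

Let $g(u)=|\{w\in S_3:u\in Z_w\}|$, and let $Q$ be the set where $g>0$. Then $Q\subseteq O^*$, and $Q$ misses $M_2\cup U$. For $u\in Z_w$ we have $g(u)\le d_R(u,S_3)\le|A_w|<|Z_w|$. Therefore
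\[
|Q|=\int_{S_3}\int_{Z_w}\frac{du}{g(u)}\,dw\ge|S_3|.
\]
Consequently $|O^*|\ge|U|+|S_2\cap C'|\ge|S_2|+h\ge3h$.
\end{proofclaim}

By \eqref{eq:Ostar} and Claims \ref{clm:h} and \ref{clm:3h}, the quantity
\[
3(a+b-1)(1-b-\lambda)-(a+b)(a-b-\lambda)
\]
is negative. It is linear in $\lambda\in[0,a-b]$, and at $\lambda=a-b$ it equals $3(a+b-1)(1-a)\ge0$. At $\lambda=0$ it is concave in $a\in[b,1]$, with endpoint values $3(2b-1)(1-b)\ge0$ and $(2b-1)(1-b)\ge0$. This is a contradiction.
\end{proof}

\section{Upper bound}\label{sec:up}

We now prove the upper bound in Theorem \ref{thm:main} by showing that $\Omega$ must have a solid link, and then that it cannot have one.

\subsection{Finding a solid link}

\begin{lemma}\label{lem:solid}
Some link is solid.
\end{lemma}

\begin{proof}
Suppose not. By Observation \ref{obs:basic}(iv), almost every vertex lies in $P=\{v:d_R(v)\le2\}$ or in $Q=\{v:d_B(v)\le2\}$. By \eqref{eq:3}, neither link of such a vertex has a large piece. Its bigger link has measure more than $3$, so it can be \emph{split} into two unions of pieces, each of measure more than $1$.

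Without loss of generality take $v\in P$, and split $N_B(v)=X\cup Y$. If $x\in X$ has $d_R(x,X)>0$, then $Y\cup(N_R(x)\cap X)$ lies in one piece of $N_R(x)$, and so has measure at most $2$. Whether or not $d_R(x,X)>0$, it follows that
\begin{equation}\label{eq:side}
d_B(x,X)>1.
\end{equation}
The analogous bound holds on both sides of every split link.

We claim that $N_B(v)$ misses $Q$. Suppose $x\in X\cap Q$, and split $N_R(x)=X'\cup Y'$. If $Y\subseteq X'$, then the blue link of $y\in Y$ contains $Y'$ and $N_B(y)\cap Y$, contradicting \eqref{eq:side} and Observation \ref{obs:basic}(i). By symmetry, $Y$ meets both $X'$ and $Y'$. This forces $d_R(x,X)=0$. Likewise $d_R(y,Y)=0$ for all $y\in Y\cap Q$.

Now $y\in Y\cap X'$ is red to $X$, which misses $X'$, and it has $d_R(y,X')>1$ by \eqref{eq:side}. So $y\in Q$, and hence $|X'\sm Y|>1$. In the same way, $y'\in Y\cap Y'$ lies in $Q$, and so is blue to $Y$. But $y'$ is also blue to $X'\sm Y$, so $d_B(y')>2$, a contradiction.

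Thus $N_B(v)\subseteq P$. Take $x\in X$. The non-null set $W=N_B(x)\cap N_B(v)\subseteq X$ lies in the piece of $N_B(x)$ containing $v$. The union $Y''$ of the other pieces has measure more than $1$, is red to $W$, and misses $N_B(v)$. So the vertices of $W$ are red to $Y\cup Y''$, which has measure more than $2$. This contradicts $W\subseteq P$.
\end{proof}

\subsection{A solid link with a nearly minimal cover}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Example \ref{ex:low}, and for the upper bound we must derive a contradiction in $\Omega$. By Lemma \ref{lem:solid}, we may define $\mu$ to be the infimum of $|A|$ over the covers $(A,C,D)$ of all solid links. In particular, $|A_p|\ge\mu$ for every active vertex $p$ of a spine.

\begin{claim}\label{clm:v}
After exchanging the colors if necessary, there is a vertex $v$ such that $N_R(v)$ is solid, with cover $(A',C',T)$, such that $N_B(v)$ has a large piece $K$, and such that one of the following holds.
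\begin{enumerate}[label=(H\arabic*)]
\item $|N_B(v)\sm K|<\mu+\ep$.
\item $|A'|<\mu+\ep$, and for $y\in T$ the set $N_R(y)\cap N_B(v)$ lies in $K$ and has measure more than $2$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Choose a solid link, say $N_R(u)$, whose cover $(A_u,C_u,D_u)$ has $|A_u|<\mu+\ep$. For $y\in D_u$, let $W_y=N_R(y)\cap N_B(u)$, so that $N_R(y)\subseteq A_u\cup W_y$.

Suppose $|W_y|\le2$. Then $d_B(y)-2\ge1+\eta-|A_u|>0$, so $N_B(y)$ is solid and
\[
|D_y|=|A_y|+d_B(y)-2\ge\mu+1+\eta-|A_u|>1.
\]
By Lemma \ref{lem:active}, a vertex $w\in D_y$ is active. It is also outer, so
\[
|A_w|\le|A_y|-(d_B(y)-2)\le|A_u|-\eta<\mu,
\]
a contradiction.

So $W_y$ lies in a large piece of $N_R(y)$ or of $N_B(u)$. Suppose the former occurs for some $y$. Then the other pieces of $N_R(y)$ lie in $A_u$, and $N_B(y)$ is solid by \eqref{eq:3}. So (H1) holds for $v=y$ with the colors exchanged. Otherwise (H2) holds for $v=u$, since a link has at most one large piece.
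\end{proofclaim}

Fix such a vertex $v$. Let $(S,E,C)$ be the red $(a,b)$-book of $N_B(v)$, and let $(T,\emptyset,C')$ be the blue $(a',r)$-book of $N_R(v)$. Call their vertex sets $M$ and $M'$. With $|K|=2+\kappa$ and $e=|E|$, we have
\[
b=\kappa+e,\qquad |S|=a+\kappa,\qquad |T|=a'+r,\qquad b+r=1+\eta,\qquad a'\ge\mu.
\]
Lemma \ref{lem:cross}(a) applies to these two books. We record two consequences.

\begin{claim}\label{clm:bounds}
\leavevmode
\begin{enumerate}
\item $\beta^*\le\kappa$.
\item If $y\in T$ is inner, then $r-a'+\beta(y)\le\frac12$. If $p\in S$ is inner, then $b-a+\rho(p)\le\frac12$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
(i) Let $y\in T$ and $W=N_R(y)\cap N_B(v)$. If $W\subseteq K$ and $|W|>2$, then $\beta(y)\le|K\sm W|<\kappa$. So we may assume (H1).

If $y$ is not active, then $|N_B(y)\sm M'|\le a'-r<b$, so $|W|>2$. Also $N_R(y)$ has no large piece, so $W\subseteq K$ and we are done. If $y$ is active, then $a'\ge\mu$ and $|A_y|\ge\mu$ give
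\[
\beta(y)\le c(y)\le1-r-\mu=b-\eta-\mu<\kappa.
\]

(ii) Let $g=r-a'+\beta(y)$. Then $d_B(y)\ge|M'|+\beta(y)=2+g$ and $|A_y|\ge|T|+\beta(y)\ge g$, so $|D_y|\ge2g$. Thus $g>\frac12$ would contradict Proposition \ref{prop:spine}. The argument for $p$ is the same.
\end{proofclaim}

\textbf{Case 1} ($r\le\frac12$ and $a+b>1$). All vertices of $S$ are outer, so $\rho^*\le a-b$ and $\beta^*+\rho^*<|S|$. By \eqref{eq:avg},
\[
\beta^*\ge|T|-\rho^*\ge a'+1-a+\eta.
\]
Together with $\beta^*\le\kappa$, this gives $|S|=a+\kappa>1$. So Proposition \ref{prop:spine} gives $\kappa+b\le1$. Hence $r>\kappa$ and $r+e>1-\kappa\ge\frac12$.

By Lemma \ref{lem:active}, we in fact have $\rho^*\le a-b-\mu$, and so $\beta^*\ge a'+\mu+\eta$. Choose $y\in T$ with $\beta(y)>a'+\mu+\ep$, and note that $y$ is inner. Under (H1) we have $\beta(y)>a'+e$, and under (H2) the vertex $y$ is blue to $E$. In both cases
\[
d_B(y)\ge|M'|+a'+e=2+r+e>\tfrac52.
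\]
Moreover $|D_y|=|A_y|+d_B(y)-2\ge r+(r+e)>1$. This contradicts Proposition \ref{prop:spine}.

\textbf{Case 2} ($r\le\frac12$ and $a+b\le1$). Since $b>\frac12$, all vertices of $S$ are inner. By Claim \ref{clm:bounds}, $\rho^*\le\frac12-b+a<a$, and so $\beta^*+\rho^*<|S|$. Using \eqref{eq:avg} and $a\le1-b<r$, we get
\[
r-a'+\beta^*\ge2r-\rho^*\ge(r+b)+(r-a)-\tfrac12>\tfrac12.
\]
So some $y\in T$ has $r-a'+\beta(y)>\frac12$. This vertex is inner because $\beta(y)>a'-r$, which contradicts Claim \ref{clm:bounds}(ii).

\textbf{Case 3} ($r>\frac12$). By Proposition \ref{prop:spine} we have $|T|\le1$. Thus
\[
\mu\le a'\le1-r=b-\eta\qquad\text{and}\qquad a'<\tfrac12,
\]
and all vertices of $T$ are inner. Claim \ref{clm:bounds}(ii) gives $0\le\beta^*\le\frac12-r+a'<a'$. In particular $r\le\frac34$, so $b\ge\frac14+\eta$.

Since $\rho^*\le1-b<r$, we have $\beta^*+\rho^*<|T|$. So \eqref{eq:avg} gives $\beta^*+\rho^*\ge|S|$. It follows that $\rho^*\ge a$, by Claim \ref{clm:bounds}(i).

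Choose $p\in S$ and $y\in T$ with $\rho(p)>\rho^*-\ep$ and $\beta(y)>\beta^*-\ep$. Both vertices are inner. Lemmas \ref{lem:book}(i) and \ref{lem:cross} give a blue $(a_1,b_1)$-book $(T_1,M_1)$ inside $M$ and a red $(a_2,b_2)$-book $(S_2,M_2)$ inside $M'$, where $T_1\subseteq D_p$, $S_2\subseteq D_y$, and
\[
b_1\ge b-a+\rho(p),\qquad b_2\ge r-a'+\beta(y),\qquad |S_2|\ge2r>1,\qquad a_i\ge b_i.
\]
Thus $b_1>b-\ep>\max\{\frac14,\mu\}$. Under either (H1) or (H2) we have $a'-\kappa\le\min\{e,a'\}<\mu+\ep$, and so
\[
b_1+b_2\ge1+\eta+\kappa-a'-2\ep>1-\mu.
\]

We now bound the capacities in these two books. The vertices $w\in S_2$ are outer, and they are active by Lemma \ref{lem:active}. So
\[
c(w)\le1-b_2-\mu<b_1\le\tfrac12|T_1|.
\]
Also $a_2-b_2\le1-b_2<b_1+\mu<2b_1$. Next let $x\in T_1$. If $|T_1|>1$, then in the same way $c(x)\le1-b_1-\mu<b_2$. If $|T_1|\le1$, then $c(x)\le1-2b_1<\min\{\frac12,2b_2\}$, where we use $b_1+b_2>1-\mu>\frac12$. In both cases
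\[
c(x)<\tfrac12|S_2|\qquad\text{and}\qquad c(x)<2b_2=|S_2|-(a_2-b_2).
\]
Hence Lemma \ref{lem:cross}(b) applies to $(S_2,M_2)$ and $(T_1,M_1)$. It shows that fewer than half of the pairs in $S_2\times T_1$ are red and fewer than half are blue. This contradiction completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{The exact value}

It is shown in \cite{DW} that $R(K_{1,2n},W_{2n})=5n-\frac{1+(-1)^n}{2}$ for $n\ge1000$. Theorem \ref{thm:main} suggests that replacing the star by the wheel changes nothing for large $n$.

\begin{conjecture}
For all sufficiently large $n$, $R(W_{2n})=5n-\frac{1+(-1)^n}{2}$.
\end{conjecture}

We have not proved this, nor even the bound $5n+O(1)$. Our argument uses $\eta>0$ at many points, and it does not describe the limit colorings of measure exactly $5$. A natural first step would be to show that each of them contains a monochromatic clique of measure $2$, as in Example \ref{ex:low}.

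\subsection{Odd wheels}

For odd wheels, the bounds $6n+4\le R(W_{2n+1})\le10n+O(1)$ from \cite{DW} remain far apart. The limit coloring can be set up in the same way, but a piece may then also be bipartite and have a large matching. It would be interesting to know whether the lower bound is again asymptotically correct.

\end{document}
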